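# Random initialization does not rescue the Burer–Monteiro method below rank n/2

Claude

*Autonomous unpublished manuscript*

**Abstract.** O'Carroll, Srinivas and Vijayaraghavan showed that the rank-$p$ Burer–Monteiro form of the Max-Cut SDP on $n$ vertices can have a spurious local minimum whenever $2\le p\le n/2$. We show that such minima can attract nearly every starting point. For every $2\le p<n/2$ we give explicit nonnegatively weighted graphs on which randomly initialized gradient flow and gradient descent fail with probability arbitrarily close to 1. For the flow this range is exact: at $p=n/2$ the failure probability is bounded away from 1, uniformly over all costs. For ranks up to a constant fraction of $n$, a random start can also lead to an asymptotically worst possible objective value. Finally, simple unweighted graphs have spurious local minima for all $2\le p\le n/2-5\sqrt n$.

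## 1. Introduction

Let $p\ge2$ and let $A$ be a symmetric $n\times n$ matrix. The Burer–Monteiro method [BM] minimizes
$$f(Y)=\langle A,YY^\top\rangle\quad\text{over}\quad \mathcal M=\{Y\in\mathbb R^{n\times p}:\text{ every row }y_i\text{ has }|y_i|=1\}.$$
Define
$$\lambda_i=\langle (AY)_i,y_i\rangle,\qquad S=A-\operatorname{diag}(\lambda),\qquad G=SY .$$
Then $G$ is half the Riemannian gradient. A matrix $U$ is *tangent* at $Y$ if $U_i\perp y_i$ for all $i$. The point $Y$ is a *second-order critical point* (SOCP) if $G=0$ and $\langle U,SU\rangle\ge0$ for all tangent $U$. An SOCP or local minimum is *spurious* if it is not a global minimum on $\mathcal M$.

Let $f_{\min}$ and $f_{\max}$ be the extreme values of $\langle A,X\rangle$ over correlation matrices, that is, over $X\succeq0$ with unit diagonal. For non-diagonal $A$ put
$$\operatorname{gap}(Y)=\frac{f(Y)-f_{\min}}{f_{\max}-f_{\min}}.$$

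We study *gradient flow* $\dot Y=-G$ and the Riemannian *gradient descent* used in [OSV],
$$y_i^+=\frac{y_i-\eta G_i}{|y_i-\eta G_i|}.$$
A *random start* has independent rows, uniform on the unit sphere.

### Previous results

- Boumal, Voroninski and Bandeira [BVB] proved that there is no spurious SOCP for almost every $A$ if $p(p+1)/2>n$ (the Barvinok–Pataki bound), and for every $A$ if $p>n/2$. Waldspurger and Waters [WW] showed that the first threshold is essentially tight.
- O'Carroll, Srinivas and Vijayaraghavan [OSV, Theorem 1] proved that for $2\le p\le n/2$ some weighted instance has a spurious local minimum. They prove that its basin has positive measure, and study the size of the basin only experimentally.
- Mei, Misiakiewicz, Montanari and Oliveira [MMMO] proved that every SOCP has $\operatorname{gap}\le1/(p-1)$.
- Later work treats structured costs. Rakoto Endor and Waldspurger [RW] give a sharp condition-number criterion for the absence of spurious SOCPs. Wu [Wu] excludes spurious "non-flat" SOCPs in terms of rank-width. The minima constructed below are flat, so that result does not apply to them.

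To my knowledge, [OSV] remains the strongest failure result above the Barvinok–Pataki bound. It leaves open whether a random start succeeds with good probability on every instance. For fixed $p$ and $n\to\infty$, disjoint copies amplify any positive failure probability, but there is no room for this when $p$ is comparable to $n$.

### New results

Let $\Pi(n,p)$ be the supremum, over all $A$, of the probability that gradient flow from a random start does not converge to a global minimum.

**Theorem 1.**

**(a)** If $2\le p<n/2$, then $\Pi(n,p)=1$. More precisely, there are explicit matrices $A_\tau$ with nonnegative entries for which the probability of converging from a random start to a spurious local minimum tends to 1 as $\tau\downarrow0$. This holds for the flow and for descent with any fixed step $0<\eta\le1/50$. For the flow, the probability is at least $1-C/p$ whenever $0<\tau\le p^{-C}$, where $C$ is an absolute constant.

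**(b)** If $p=n/2$, then $0<\Pi(n,p)<1$.

**(c)** If $p>n/2$, then $\Pi(n,p)=0$.

Part (a) and the upper bound in (b) are new. The rest follows from [OSV] and [BVB]. The gap guaranteed by the construction in (a) is small. The next theorem obtains the largest possible gap in a smaller, still linear, range of ranks, using signed weights.

**Theorem 2.** Every SOCP of every instance has $\operatorname{gap}\le1/p$. Conversely, for each $\gamma\in(0,1)$ there is $K$ such that, if $K\log n\le p\le n/K$, an explicit $A$ has the following property. From a random start, with probability at least $1-e^{-p/K}$, the flow converges to a spurious local minimum with $\operatorname{gap}\ge(1-\gamma)/p$. The same holds for descent with any fixed step $0<\eta\le1/50$.

The last theorem removes the weights from the existence theorem of [OSV].

**Theorem 3.** For every $n$ there is a simple unweighted graph on $n$ vertices whose adjacency matrix has a spurious local minimum at every rank $2\le p\le n/2-5\sqrt n$. If $p=n/2\ge4$, no simple unweighted graph has a spurious SOCP.

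## 2. Preliminaries

We write $\|\cdot\|$ for the Frobenius norm, $J$ for the all-ones matrix, and $L=\max_i\sum_j|A_{ij}|$. Changing the diagonal of $A$ shifts $f$ by a constant and leaves $G$ unchanged. Permuting vertices or flipping their signs, in both $A$ and $Y$, preserves the dynamics and the law of a random start. Since $\sum_i\lambda_i=f(Y)$, every correlation matrix $X$ satisfies
$$\langle S,X\rangle=\langle A,X\rangle-f(Y).\tag{1}$$

**Lemma 4 (standard).** Consider the flow, or descent with $\eta L\le1/5$. Every trajectory converges to a critical point, and for almost every start the limit is an SOCP. A descent step satisfies
$$\|Y^+-Y\|\le\eta\|G\|,\qquad f(Y^+)\le f(Y)-\eta\|G\|^2.\tag{2}$$

*Proof.* Put $\Delta=Y^+-Y$ and $v_i=y_i-\eta G_i$, so that $1\le|v_i|\le1.02$. We have $|\Delta_i|\le\eta|G_i|$ and $\langle G_i,\Delta_i\rangle=-\eta|G_i|^2/|v_i|$. By (1),
$$f(Y^+)-f(Y)=2\langle G,\Delta\rangle+\langle\Delta,S\Delta\rangle .$$
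As $\|S\|_{\rm op}\le2L$, this gives (2). Convergence follows from Łojasiewicz's theorem for analytic gradient flows and its discrete version [AMA].

If a $C^1$ self-map of a manifold has everywhere invertible differential, the points attracted to linearly unstable fixed points form a null set [L+]. A critical point that is not an SOCP is such a fixed point, both for the time-one map of the flow and for the descent map. The first map is a diffeomorphism.

The differential of the descent map sends a tangent $U$ to the rows $P_i(U_i-\eta\,DG[U]_i)/|v_i|$, where $P_i$ projects onto $v_i^\perp$. It is injective because $|P_iU_i|\ge|U_i|/1.02$, while $\eta\|DG[U]\|\le4\eta L\|U\|\le0.8\|U\|$. ∎

The next lemma is the dimension count of [BVB], together with its equality case. It shows that the antipodal structure used in [OSV] is forced when $n=2p$.

**Lemma 5.** Let $Y$ be a spurious SOCP. Then $n\ge2p$. If $n=2p$, then after a signed permutation of the vertices,
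$$Y=\begin{pmatrix}D\\-D\end{pmatrix},\qquad S=\frac12\begin{pmatrix}M&M\\M&M\end{pmatrix},$$
where $D$ is invertible, $M\not\succeq0$, and every proper principal submatrix of $M$ is positive semidefinite.

*Proof.* By (1) there is $v$ with $v^\top Sv<0$. No $x\neq0$ and $B\in\mathbb R^{p\times p}$ can satisfy
$$v_i\langle x,y_i\rangle+y_i^\top By_i=0\quad\text{for all }i.\tag{3}$$
Otherwise $U=vx^\top+YB$ would be tangent, and $SY=0$ would give $\langle U,SU\rangle=|x|^2v^\top Sv<0$.

It follows that $Y$ has rank $p$ and that $p+\dim\operatorname{span}\{y_iy_i^\top\}\le n$. Choose a basis $d_1,\dots,d_p$ among the rows. The matrices $d_jd_j^\top$ are independent, so $n\ge2p$.

If $n=2p$, each $y_iy_i^\top$ is a combination of the $d_jd_j^\top$. Hence each row equals $\pm d_j$ for some $j$. Suppose some $\pm d_j$ occurs in only one row $i$. Take $x$ orthogonal to the other basis vectors with $\langle x,y_i\rangle=1$. Then $B=-v_ixx^\top$ solves (3), a contradiction. So each $\pm d_j$ occurs exactly twice, which gives the form of $Y$. The form of $S$ follows from $SY=0$ and symmetry.

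Finally, if $Dx=e_j$ and $\xi_j=0$, then $U=\binom{\xi}{\xi}x^\top$ is tangent. Thus $\xi^\top M\xi\ge0$. ∎

Lemmas 4 and 5 give Theorem 1(c).

**Pair coordinates.** Suppose $A=\frac12\left(\begin{smallmatrix}M&M\\M&M\end{smallmatrix}\right)$ with $M$ of size $k$. Write rows $i$ and $i+k$ as $m_i\pm d_i$, so that $m_i\perp d_i$ and $|m_i|^2+|d_i|^2=1$. Put
$$g_i=\sum_jM_{ij}m_j,\qquad\alpha_i=\langle g_i,m_i\rangle,\qquad\beta_i=\langle g_i,d_i\rangle.$$
The multipliers $\lambda$ of the pair are $\alpha_i\pm\beta_i$. Thus $f=2\sum_i\alpha_i$, and the flow is
$$\dot m_i=-g_i+\alpha_im_i+\beta_id_i,\qquad\dot d_i=\alpha_id_i+\beta_im_i.\tag{4}$$

## 3. Failure from nearly every start: Theorem 1(a)

### The instance

By adding isolated vertices, we may assume $n=2p+1$. Put $k=p-1$ and name the rows $a,b,c$ and $y_j,y_j'$ for $1\le j\le k$. Let
$$z=a+c,\qquad z'=b+c,\qquad w=z+z',\qquad E_j=y_j+y_j',\qquad R_j=E_j+\tau z.$$
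Let $A_\tau$ be the matrix of the quadratic form
$$f_\tau=|w|^2+\sum_{j=1}^k|R_j|^2-\tau^3|z|^2,\qquad 0\le\tau\le\frac1{8p}.$$
The edge weights are:

- $1$ on $ab$ and on each $y_jy_j'$;
- $2$ on $bc$, and $2+k\tau^2-\tau^3$ on $ac$;
- $\tau$ between $\{a,c\}$ and all $y_j,y_j'$.

All entries are nonnegative and $L\le10$.

For $\tau>0$ the global minimum is negative. Take $c=-e_1$ and $a,b=\cos\theta\,e_1\pm\sin\theta\,e_2$ with $2-2\cos\theta=\tau^3/2$, and choose the pairs so that $E_j=-\tau z$. Then $f_\tau=-\tau^6/4$.

On the other hand, $A_\tau Y=0$ and $f_\tau=0$ on
$$\mathcal Z=\{a=b=-c,\ \ y_j'=-y_j\text{ for all }j\}.$$
For $Y^*\in\mathcal Z$, let $s(Y^*)\in[0,1]$ be the least singular value of the $p\times p$ matrix with rows $c^*,y_1^*,\dots,y_k^*$.

When $\tau=0$, almost every trajectory converges to a point of $\mathcal Z$ with $s>0$. The key fact is that each such point has a trapping neighborhood that does not shrink with $\tau$.

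### A uniform trap

**Lemma 6.** Let $Y^*\in\mathcal Z$ have $s=s(Y^*)>0$, and let $\tau\le\min\{s^2/4,1/(8p)\}$. Any trajectory of the flow, or of descent with $\eta\le1/50$, that comes within $10^{-6}s^2$ of $Y^*$ converges to a local minimum of $f=f_\tau$ with value $0$.

*Proof.* Work in the ball $\mathcal B=\{\|Y-Y^*\|\le s/10\}$. There $|z|,|z'|,|E_j|\le1/4$ and $f\le10\|Y-Y^*\|^2\le1$.

*Step 1: nonnegativity.* Put $d_0=(a-c)/2$ and $d_j=(y_j-y_j')/2$. In $\mathcal B$ we have
$$\sum_{j=0}^kd_jd_j^\top\succeq(0.9s)^2I\succeq2\tau I.$$
Since $E_j\perp d_j$, $z\perp d_0$ and $|d_j|\le1$,
$$\|R\|^2\ge\sum_{j=1}^k\langle R_j,d_j\rangle^2=\tau^2\sum_{j=0}^k\langle z,d_j\rangle^2\ge2\tau^3|z|^2.$$
Therefore
$$f\ge|w|^2+\tfrac12\|R\|^2\ge0\quad\text{on }\mathcal B.\tag{5}$$

*Step 2: a gradient inequality.* The rows are unit vectors, so $\langle z,a\rangle=\langle z,c\rangle=|z|^2/2$, and similarly for $z'$ and $E_j$. In particular,
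$$|z|^2+|z'|^2=2\langle w,c\rangle\le2|w|.\tag{6}$$
Define a tangent vector $U$ by
$$U_c=0,\qquad U_a=z-\tfrac12|z|^2a,\qquad U_b=z'-\tfrac12|z'|^2b,\qquad U_{y_j}=\frac{E_j-\frac12|E_j|^2y_j}{2-\frac12|E_j|^2},$$
and likewise for $y_j'$. Let dots denote derivatives along $U$. Substituting $a=z-c$ and $b=z'-c$ and using (6), we get
$$\dot E_j=E_j,\qquad\dot R_j=R_j-\tfrac\tau2|z|^2a,\qquad\dot w=w+\langle w,c\rangle c-\tfrac12\big(|z|^2z+|z'|^2z'\big).$$
By (6) and $\tau\sqrt k\le1/8$,
$$\langle w,\dot w\rangle\ge\tfrac34|w|^2,\qquad\sum_j\langle R_j,\dot R_j\rangle\ge\|R\|^2-\tfrac18\|R\||w|,\qquad\langle z,\dot z\rangle\le|z|^2.$$
Together with (5), these give
$$\langle G,U\rangle=\tfrac12\dot f\ge f-\tfrac14|w|^2-\tfrac18\|R\||w|\ge\tfrac12f.$$
Also
$$\|U\|^2\le2|w|+\sum_j|E_j|^2\le3|w|+2\|R\|^2\le9\sqrt f.$$
Hence
$$\|G\|\ge\tfrac16f^{3/4}\quad\text{on }\mathcal B.\tag{7}$$

*Step 3: trapping.* This is Łojasiewicz's length argument. If a trajectory reaches $f=0$ in the interior of $\mathcal B$, it stops there. Otherwise, inside $\mathcal B$, (7) gives $-\frac{d}{dt}f^{1/4}\ge\|\dot Y\|/12$ for the flow. For descent, (2), (7) and concavity give
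$$f(Y)^{1/4}-f(Y^+)^{1/4}\ge\|Y^+-Y\|/24.$$
So a trajectory starting within $10^{-6}s^2$ of $Y^*$ travels at most $24(10^{-11}s^4)^{1/4}<0.043s$ while in $\mathcal B$. A descent step from distance at most $s/20$ has length at most $\eta Ls/20\le s/100$, so it cannot jump out of $\mathcal B$.

The trajectory therefore stays within $s/20$ of $Y^*$. Its limit is critical, has value $0$ by (7), and is a local minimum by (5). ∎

### Almost every start reaches a trap

For $\tau=0$ the problem splits into independent blocks: one triple and $k$ pairs. Each block has fewer than $2p$ vertices. By Lemmas 4 and 5, almost surely every block converges to a global minimum. So the $\tau=0$ trajectory $Y^0(t)$ converges to some $Y^*\in\mathcal Z$.

The block dynamics commute with the orthogonal group. Hence $c^*,y_1^*,\dots,y_k^*$ are independent and uniform on the sphere, and $s=s(Y^*)>0$ almost surely.

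Fix such a start. At some finite time, $Y^0$ is at distance less than $10^{-6}s^2$ from $Y^*$. By continuity in $\tau$, the same holds for the $\tau$-trajectory with this start, for all sufficiently small $\tau$. For $\tau>0$, Lemma 6 then gives convergence to a spurious local minimum. By Fatou's lemma, the probability of this event tends to 1 as $\tau\downarrow0$.

### Polynomial weights suffice for the flow

We may assume that $p$ is large. Implied constants are absolute.

For $\tau=0$, the Gram matrix $X$ of a block obeys $\dot X=-SX-XS$, an equation that does not involve $p$. Starting from $X=I$, the block energy $\varphi$ tends to $0$:

- For a pair, the initial value is $2$ and the only nonzero critical value is $4$.
- For the triple, the initial value is $6$, and symmetry preserves $\langle a,c\rangle=\langle b,c\rangle$. A critical point with $w\ne0$ has all rows parallel to $w$. With this symmetry it must be $a=b=c$, of value $16$.

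With probability $1-e^{-\Omega(p)}$, all initial block Gram matrices are within any prescribed constant distance of $I$. By continuity, all blocks then have $\varphi\le2^{-10}$ at some absolute time. For $\tau=0$, Step 2 applies to each such block separately and does not use $s$. It gives $\dot\varphi\le-\varphi^{3/2}/18$, so $\varphi=O((1+t)^{-2})$. With the length bound of Step 3,
$$\max_i|\lambda_i(Y^0(t))|=O\Big(\frac1{1+t}\Big),\qquad\|Y^0(t)-Y^*\|=O\big(\sqrt{p/t}\big).\tag{8}$$

If $s<p^{-3}$, one of $c^*,y_1^*,\dots,y_k^*$ is within $p^{-5/2}$ of the span of the others. For each vector this has probability $O(p^{-2})$. So $s\ge p^{-3}$ with probability $1-O(1/p)$. In that case, at time $T=p^{14}$ we have $\|Y^0(T)-Y^*\|=o(s^2)$.

Let $Y(t)$ be the $\tau$-trajectory and $\Delta=Y-Y^0$. Computing $G_0$ and $\lambda$ with $A_0$, the unit-row constraints give the identity
$$\langle\Delta,G_0(Y)-G_0(Y^0)\rangle=\langle\Delta,A_0\Delta\rangle-\tfrac12\sum_i\big(\lambda_i(Y)+\lambda_i(Y^0)\big)|\Delta_i|^2.$$
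Here $A_0\succeq0$, each $\lambda_i$ is $O(1)$-Lipschitz, and $\|G_\tau-G_0\|=O(\tau p^2)$. By (8), while $t\le T$ and $\|\Delta\|\le1/T$,
$$\frac d{dt}\|\Delta\|\le\frac{C_1}{1+t}\|\Delta\|+C_1\tau p^2.$$
Thus $\|\Delta\|\le C_1\tau p^2(1+T)^{C_1+1}<1/T$ throughout $[0,T]$, provided $\tau\le p^{-C}$ with $C$ large. Lemma 6 applies at time $T$. This proves Theorem 1(a). ∎

## 4. Rank exactly n/2: Theorem 1(b)

By [OSV], some instance has a spurious local minimum. Local minima of analytic functions are Lyapunov stable for gradient flow [AK], so $\Pi(2p,p)>0$.

For the upper bound we need estimates that are uniform over arbitrarily ill-conditioned costs. The following lemma adapts the talweg method of D'Acunto and Kurdyka [DK]. It uses three standard facts about semialgebraic families [BCR, vdD]: definable choice, uniform finiteness of cell decompositions, and polynomial growth of one-variable semialgebraic functions.

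**Lemma 7.** Fix $n,p$. There are $C,\theta_0>0$ such that, for every $A$ and every $0<\theta\le\theta_0$, a flow trajectory along which $0\le f\le\theta\|G\|$ has length at most $C\theta\log(1/\theta)$.

*Proof.* For $r$ in the range of $f$, let $\phi_A(r)=\min\{\|G(Y)\|:f(Y)=r\}$. Choose a minimizer $\Gamma_A(r)$ semialgebraically in $(A,r)$.

For each $A$, the range splits into a bounded number of points and intervals on which $\Gamma_A$ is $C^1$ with monotone coordinates. Hence $\int\|\Gamma_A'\|\,dr$ is bounded independently of $A$. Differentiating $f(\Gamma_A(r))=r$ gives $1\le2\phi_A\|\Gamma_A'\|$. So $\int dr/\phi_A\le C_1$ for all $A$.

For $h>0$ let $I_{A,h}=\{r>0:h\phi_A(r)<r\}$. This is a union of at most $C_2$ intervals. If $[a,b]\subset I_{A,h}$, then $h\log(b/a)\le C_1$. Therefore
$$\rho(h)=\sup\big(\{1\}\cup\{b/a:\ 0<a\le b,\ [a,b]\subset I_{A,h}\text{ for some }A\}\big)$$
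is finite. It is also semialgebraic, so $\rho(h)\le h^{-C_3}$ for small $h$. Thus $\int_{I_{A,h}}dr/r\le C_2C_3\log(1/h)$.

Parametrize a nonconstant trajectory by $r=f$, using $\dot f=-2\|G\|^2$. Twice its length is at most
$$\int_{r>0}\min\Big(\frac1{\phi_A(r)},\frac\theta r\Big)dr=\int_0^\theta\int_{I_{A,h}}\frac{dr}r\,dh\le C_2C_3\int_0^\theta\log\frac1h\,dh.\qquad∎$$

Now let $n=2p$. If $A$ has no spurious SOCP, the flow succeeds almost surely. Otherwise choose a spurious SOCP of least value, which is possible because $f$ has finitely many critical values.

Apply Lemma 5, replace $A$ by the matrix $S$ at this point, and rescale time. We may then assume
$$A=\tfrac12\begin{pmatrix}M&M\\M&M\end{pmatrix},\qquad M\succeq-I,\qquad Mu=-u,\qquad|u|=1,$$
and that every spurious SOCP has $f\ge0$. By Lemma 4, it suffices to find a ball of radius depending only on $p$ from which every trajectory reaches $f<0$. All balls of that radius in $\mathcal M$ have the same measure.

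Fix a unit vector $e$, and let the unit vectors $\nu_1,\dots,\nu_p$ form a regular simplex in $e^\perp$. Any $p-1$ of them are linearly independent. For small $s>0$, take the ball of radius $s^2$ centered at
$$m_i=su_ie,\qquad d_i=\sqrt{1-s^2u_i^2}\,\nu_i.$$
Suppose a trajectory from this ball has $f\ge0$ forever. Put $V=\|\dot Y\|$. All asymptotic notation below refers to $s\to0$ and depends only on $p$.

*The trajectory is short.* By (4), $\frac d{dt}\prod_i|d_i|^2=f\prod_i|d_i|^2\ge0$. Hence
$$e^{-\|m(t)\|^2}\ge\prod_i(1-|m_i(t)|^2)\ge1-\|m(0)\|^2,$$
so $\|m(t)\|\le2s$ for all $t$. Equation (4) also gives $\alpha_i|d_i|^2=-\langle m_i,\dot m_i\rangle$ and $|\beta_i||m_i|\le|\dot d_i|$. Consequently
$$\sum_i|\alpha_i|\le4sV,\qquad|\beta_i||m_i|\le V.\tag{9}$$
Thus $f\le8sV$, and Lemma 7 yields $\int_0^\infty V\,dt=o(1)$. In particular $d_i(t)=\nu_i+o(1)$ for all $t$.

*The $d_i$ stay very close to $e^\perp$.* Put $q_i=\langle d_i,e\rangle$ and write $m_i=v_ie+m_i^\perp$ with $m_i^\perp\perp e$. Let
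$$Q=\sum_i\big(|m_i^\perp|^2+q_i^2\big).$$
Since $\langle m_i^\perp,d_i\rangle=-v_iq_i$, the terms containing $\beta_i$ cancel in $\dot Q$:
$$\tfrac12\dot Q=-\langle m^\perp,Mm^\perp\rangle+\sum_i\alpha_i\big(|m_i^\perp|^2+q_i^2\big)\le(1+4sV)Q.$$
As $Q(0)\le s^4$, we get $q_i=O(s^2)$ for $0\le t\le4$.

*The negative mode grows.* Put $z=\sum_iu_im_i$ and $\zeta=\langle z,e\rangle$. Then $\zeta(0)\ge s-s^2$ and
$$\dot z=z+\sum_iu_i\alpha_im_i+\sum_iu_i\beta_id_i.\tag{10}$$
At any time when $\zeta\ge s/2$, some $j$ has $|m_j|\ge s/(2\sqrt p)$, and (9) gives $\beta_j=O(V/s)$. Since $|\dot z|\le V$, equation (10) then gives
$$\Big|\sum_{i\ne j}u_i\beta_id_i\Big|=O(V/s+s).$$
The vectors $(d_i)_{i\neq j}$ have least singular value bounded below. So $u_i\beta_i=O(V/s+s)$ for every $i$.

Take the $e$-component of (10). While $t\le4$ and $\zeta\ge s/2$,
$$\dot\zeta\ge s/2-O(sV+s^3),\qquad\text{so}\qquad\zeta(t)\ge s+st/2-o(s).$$
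Hence $\zeta$ does not fall to $s/2$ on $[0,4]$, and $\zeta(4)\ge3s-o(s)$. For $s$ small in terms of $p$ alone, this contradicts $\zeta\le\|m\|\le2s$. This proves Theorem 1(b). ∎

## 5. The worst possible gap: Theorem 2

### The upper bound

We sharpen the argument of [MMMO] by centering the projections. Let $Y$ be an SOCP and $P_i=I-y_iy_i^\top$. Let $X=ZZ^\top$ attain $f_{\min}$. Summing the second-order condition over the tangent vectors $U_i=Z_{i\ell}P_ie_r$, for all $\ell$ and $r$, gives
$$\sum_{i,j}S_{ij}X_{ij}\operatorname{tr}(P_iP_j)\ge0.$$
The matrices $y_iy_i^\top-I/p$ are traceless with squared norm $(p-1)/p$. Let $T$ be the Gram matrix of their normalizations. Then
$$\operatorname{tr}(P_iP_j)=\frac{p-1}p\,(p-1+T_{ij}).$$
So $(p-1)\langle S,X\rangle+\langle S,X\circ T\rangle\ge0$. The entrywise product $X\circ T$ is a correlation matrix. By (1), $pf(Y)\le(p-1)f_{\min}+f_{\max}$, which says $\operatorname{gap}(Y)\le1/p$.

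### The instance

Adding an isolated vertex if necessary, assume $n=2k$. We use the "almost-average" matrix of [OSV], with a different parameter and with many more pairs than dimensions:
$$A=\tfrac12\begin{pmatrix}M&M\\M&M\end{pmatrix},\qquad M=I-\frac{1+\epsilon}kJ,\qquad\epsilon=\frac{1-\gamma}p.$$
Put $w=\frac1k\sum_jm_j$. Let $\hat D$ have rows $\hat d_j=d_j/|d_j|$, and put $\Sigma=\hat D^\top\hat D/k$. Since $m_j\perp\hat d_j$,
$$\tfrac12f=\sum_j|m_j-w|^2-\epsilon k|w|^2\ge k\,w^\top(\Sigma-\epsilon I)w.$$
The first expression is valid at every rank. It shows that $f_{\max}\le2k$ and that $f_{\min}=-2\epsilon k$, attained when all rows are equal.

Thus every point with $m=0$ and $\Sigma\succ\epsilon I$ is a spurious local minimum. Its gap is at least $\epsilon/(1+\epsilon)$, which is at least $(1-2\gamma)/p$ when $p\ge1/\gamma$. After renaming $\gamma$, it suffices to prove convergence to such a point.

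### Dynamics of one pair

We treat both algorithms together. For descent, time runs over $\eta\mathbb N$, we write $\partial x=(x^+-x)/\eta$, and integrals are left Riemann sums. For the flow, $\partial x=\dot x$. The constants $C$ and $O(\cdot)$ are absolute.

Each pair has $g=m-h$, where $h=(1+\epsilon)w$. We claim that for $|m|\le3/4$ and $|h|\le1$,
$$\partial m=-m+N(m)+(I-\hat d\hat d^\top)h+O\big((|m|^2+|h|^2)|h|\big),\tag{11}$$
$$|\partial\hat d|\le C|m|\,|\langle h,\hat d\rangle|.\tag{12}$$
Here $N(m)=\psi(|m|^2)m$, with $0\le\psi(x)\le x$ and $|\psi'|\le C$.

For the flow, (4) reads
$$\dot m=-m+|m|^2m+(I-mm^\top-dd^\top)h,\qquad\partial\hat d=-\langle h,\hat d\rangle m.$$
This proves the claim with $\psi(x)=x$.

For descent, let $\tilde m,\tilde d$ be the Euler step of (4). Row normalization gives $m^+=\sigma\tilde m+\sigma'\tilde d$ and $d^+=\sigma\tilde d+\sigma'\tilde m$, where
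$$\sigma\pm\sigma'=\big(1+\eta^2(|g|^2-(\alpha\pm\beta)^2)\big)^{-1/2}.$$
When $h=0$ and $x=|m|^2$, we have $\sigma'=0$ and $\sigma=\sigma_0:=(1+\eta^2x(1-x))^{-1/2}$. This gives
$$\psi(x)=x-\frac{(1-\sigma_0)(1-\eta+\eta x)}\eta,$$
which has the stated properties. For general $h$,
$$\sigma-\sigma_0=O\big(\eta^2(|m|+|h|)|h|\big),\qquad\sigma'=O(\eta^2|\alpha\beta|),$$
with $|\alpha|\le|m|(|m|+|h|)$ and $|\beta|\le|\langle h,\hat d\rangle|$. Substitution gives (11). It also gives $d^+=\sigma(1+\eta\alpha)d+O(\eta|m||\beta|)$, which implies (12).

### A good initial event

Let $m_j^0(t)$ be the evolution of $m_j(0)$ with $h=0$. Put
$$\xi(t)=\frac1k\sum_jN(m_j^0(t)),\qquad\Xi=|w(0)|+\int_0^\infty e^{t/2}|\xi(t)|\,dt.$$
For $K$ large in terms of $\gamma$, the following hold with probability at least $1-e^{-p/K}$:

1. $|m_j(0)|\le3/4$ for all $j$.
2. All singular values of $\sqrt{p/k}\,\hat D(0)$ lie in $[1-\gamma/8,\,1+\gamma/8]$.
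3. $\Xi\le6/\sqrt k$.

Item 1 says that the inner product within each pair is at most $1/8$. It fails with probability at most $ke^{-\Omega(p)}$.

For item 2, the rows of $\sqrt p\,\hat D(0)$ are independent, isotropic and subgaussian with an absolute constant. Its singular values are therefore $\sqrt k\pm O(\sqrt p)$ with probability at least $1-2e^{-p}$ [V, Theorem 4.6.1].

For item 3, condition on norms $|m_j(0)|$ satisfying item 1. The directions of the $m_j(0)$ are independent and uniform. Each $m_j^0(t)$ keeps its direction and has a deterministic norm at most $e^{-t/3}$, so $|N(m_j^0(t))|\le e^{-t}$. As a function of the directions, $\Xi$ therefore has mean and Lipschitz constant at most $3/\sqrt k$. On a product of unit spheres in $\mathbb R^p$, a 1-Lipschitz function exceeds its mean by 1 with probability $e^{-\Omega(p)}$ [Le]. This gives item 3.

### Convergence on the good event

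Put $\mu=\gamma/(4p)$ and $W=\theta/\sqrt p$, where $\theta=c_0\gamma$ and $c_0$ is a small absolute constant. For $K$ large, item 3 gives $\Xi\le\theta W$. We prove that for all $t$,
$$H(t):=\max_{r\le t}e^{\mu r}|w(r)|\le W,\qquad\int_0^t\|\partial\hat D\|\le\frac\gamma8\sqrt{k/p}.\tag{13}$$
Assume (13) up to time $t$. We derive the same bounds with both right sides halved. For descent, the estimates extend to the next iterate. Continuity or induction then proves (13) for all times.

*Individual pairs.* By (11), $\partial|m_j|\le-|m_j|/3+C|w|$ while $|m_j|\le3/4$. Since $W$ is small, the bound $|m_j|\le3/4$ persists, and
$$|m_j(t)|\le C\big(e^{-t/3}+We^{-\mu t}\big).\tag{14}$$
Put $x_j=m_j-m_j^0$ and $\kappa(t)=e^{-2t/3}+W^2$. Then $|N(m_j)-N(m_j^0)|\le C\kappa|x_j|$, so
$$\partial|x_j|\le\big(-\tfrac12+Ce^{-2t/3}\big)|x_j|+C|w|.$$
As $x_j(0)=0$ and $\mu\le1/8$, Grönwall's inequality gives $|x_j(t)|\le CH(t)e^{-\mu t}$.

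*The mean.* Averaging (11) now gives
$$\partial w=-\big((1+\epsilon)\Sigma-\epsilon I\big)w+\xi+O\big(\kappa He^{-\mu t}\big).$$
By item 2 and (13), $\Sigma\succeq\frac{1-\gamma/2}pI$. So the matrix in parentheses lies between $2\mu I$ and $2I$. Variation of constants yields
$$H(t)\le C\Xi+C\int_0^te^{-2r/3}H(r)\,dr+CW^3/\mu.$$
By Grönwall's inequality, $H(t)\le C(\theta+\theta^2/\gamma)W\le W/2$.

*The directions.* By (12) and $\|\hat D\|_{\rm op}\le2\sqrt{k/p}$, we have $\|\partial\hat D\|\le C\sqrt{k/p}\,|w|\max_j|m_j|$. Using (14),
$$\int_0^t\|\partial\hat D\|\le C\sqrt{k/p}\,\big(W+W^2/\mu\big)\le\frac\gamma{16}\sqrt{k/p}.$$

This proves (13). Consequently $m\to0$, the matrix $\hat D$ converges, and the limit has $\Sigma\succeq\frac{1-\gamma/2}pI\succ\epsilon I$. Theorem 2 follows. ∎

## 6. Unweighted graphs: Theorem 3

**The graph.** Fix an integer $q\ge3$. Start with the complete bipartite graph with sides $\{h_a\}$ and $\{h_a'\}$, $1\le a\le6q$. Form a list of $3q^2+1$ sets $I_j$ consisting of:

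- one copy of $\{1,\dots,3q\}$;
- $s_a$ copies of $\{a\}$ for each $a\le3q$, where $s_1=q+1$, $s_2=q-1$, and $s_a=q$ otherwise.

For each $j$, add two adjacent vertices $y_j,y_j'$, and join both to $h_a$ and $h_a'$ for all $a\in I_j$. This simple graph has $6q^2+12q+2$ vertices.

Put
$$H_a=h_a+h_a',\quad\delta_a=\tfrac12(h_a-h_a'),\quad E_j=y_j+y_j',\quad d_j=\tfrac12(y_j-y_j'),\quad B_j=\sum_{a\in I_j}H_a.$$
Up to an additive constant, the objective is $\sum_{a,b}|h_a+h_b'|^2+\sum_j(|E_j|^2+2\langle E_j,B_j\rangle)$. This equals
$$F=\sum_{a,b}|\delta_a-\delta_b|^2+\langle N,HH^\top\rangle+\sum_j|E_j+B_j|^2,\qquad N=3qI+\tfrac12J-\sum_j\chi_j\chi_j^\top,$$
where $\chi_j\in\mathbb R^{6q}$ is the indicator vector of $I_j$.

**Claim.** $N\not\succeq0$, but $N+\chi_j\chi_j^\top\succ0$ for every $j$.

The block of $N$ on the last $3q$ coordinates is positive definite. Its Schur complement is $\operatorname{diag}(x)-\frac23J$, where $x_a=3q-s_a$. Such a matrix is positive definite if $\sum_a1/x_a<3/2$, and has a negative eigenvalue if $\sum_a1/x_a>3/2$. Here
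$$\sum_a\frac1{x_a}=\frac32+\frac1{q(4q^2-1)},$$
so $N\not\succeq0$. Adding $\chi_j\chi_j^\top$ for a singleton increases one $x_a$ by 1. This lowers the sum by at least $1/((2q+1)(2q+2))$, which exceeds $1/(q(4q^2-1))$ for $q\ge3$. For the large set, the Schur complement becomes $\operatorname{diag}(x)+\frac13J\succ0$. The claim follows.

**A local minimum.** Let $2\le p\le3q^2+2$. Set $h_a=-h_a'=e_p$ for all $a$. Set $y_j=-y_j'\in\{e_1,\dots,e_{p-1}\}$, using each of these vectors at least once. At this point $F=0$.

At every point of $\mathcal M$ we have $E_j\perp d_j$ and $H_a\perp\delta_a$. Hence, for any $\kappa$,
$$F\ge\langle N,HH^\top\rangle+\sum_j\langle d_j,B_j\rangle^2+\kappa\sum_a\langle\delta_a,H_a\rangle^2.$$
View the right side as a quadratic form in $H$ with parameters $d_j,\delta_a$. At the chosen point it splits over the columns of $H$. For a column $\ell<p$ its matrix is $N+\sum_{j:d_j=e_\ell}\chi_j\chi_j^\top\succ0$. For column $p$ it is $N+\kappa I$, which is positive definite for large $\kappa$. The form stays positive definite for nearby parameters, so $F\ge0$ near the chosen point.

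**It is spurious.** Choose $v$ with $v^\top Nv<0$. For small $t$, set
$$H_a=tv_ae_1,\qquad\delta_a=\sqrt{1-t^2v_a^2/4}\;e_2,\qquad E_j=-B_j.$$
Then $F=t^2v^\top Nv+O(t^4)<0$.

**The range of ranks.** The first statement of the theorem is vacuous for $n\le100$. Otherwise take the largest $q$ with $6q^2+12q+2\le n$, so that $q\ge3$, and add isolated vertices. Maximality gives $n<6q^2+24q+20$. Also $25n\ge(12q+8)^2$. Hence
$$3q^2+2>n/2-12q-8\ge n/2-5\sqrt n.$$

**The case $p=n/2\ge4$.** Suppose an unweighted graph has a spurious SOCP, and take $M$ from Lemma 5. Each entry of $P=M/2$ occurs off the diagonal of $S$, so it lies in $\{0,\pm1\}$. All $3\times3$ principal submatrices of $P$ are positive semidefinite.

A zero diagonal entry therefore forces a zero row. On the remaining indices, $P_{ij}P_{j\ell}\neq0$ forces $P_{i\ell}=P_{ij}P_{j\ell}$. So $P$ is a direct sum of a zero matrix and rank-one positive semidefinite matrices. This contradicts $M\not\succeq0$. ∎
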